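\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\title{Topological spaces characterizing subgroups\\ of compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\Gdd}{\widehat{G_d}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\maketitle

\begin{abstract}
A dense subgroup $H$ of a metrizable compact abelian group $G$ induces a
precompact group topology on the countable group $\Gd$. We ask what the
resulting space, stripped of its addition, knows about $H$. All countable $H$
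give the same space. We prove that if $H$ is Polishable, in particular if $H$ is
characterized by a sequence of characters, then the space determines the Polish
group $H$ up to local isomorphism. The reason is that every continuous map into
such a space is, on some open set, an equicontinuous perturbation of the adjoint
of a local homomorphism. For subgroups of $\R/\Z$ characterized by sequences with
$k_{n+1}/k_n\to\infty$ we obtain a complete classification: two of the spaces are
homeomorphic iff the subgroups, lifted to $\R$, differ by a dilation.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Beiglb\"ock, Steineder and Winkler \cite{BSW} showed that every subgroup $H$ of
a compact abelian group $G$ is characterized by a filter on $\Gd$. Apart from
finite sets, this is the neighborhood filter of $0$ in the precompact topology
$\tau_H$ of pointwise convergence on $H$ (cf.\ \cite{CR}). They also proved, as
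did Dikranjan and Kunen \cite{DK}, that for metrizable $G$ and countable $H$
there is a sequence of characters with
\[
 \alpha\in H\ \Longleftrightarrow\ \lim_{n\to\infty}\chi_n(\alpha)=0 .
\]
If a dense subgroup $H$ is characterized in this way, $\tau_H$ is the finest
precompact group topology in which $\chi_n\to0$, cf.\ \cite{DGT}. Recovering $H$
from $\tau_H$ uses the addition of $\Gd$. How much of $H$ can be recovered from
the topological space alone?

Two known facts suggest that the answer is very little. If $G$ is infinite and
metrizable and $H$ is countable and dense, then $(\Gd,\tau_H)$ is homeomorphic to
$\Q$ by Sierpi\'nski's theorem. And if one drops precompactness and takes the
finest group topology in which a nontrivial sequence tends to $0$, then all
countable Hausdorff groups so obtained are homeomorphic, by Zelenyuk's
classification of countable $k_\omega$-groups (see \cite{PZ}).

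Results in the opposite direction concern the extreme case $H=G$, the Bohr
topology. Answering a question of van Douwen, Kunen \cite{Ku} and Dikranjan and
Watson \cite{DW} found groups of equal size with nonhomeomorphic Bohr topologies.
Homeomorphisms between different groups were constructed in \cite{HK} and
\cite{CHT}. Recently it was shown in \cite{Bohr}, among other things, that the
Bohr topologies of $\Z$ and $\Q$ are not homeomorphic.

Our concern is with the subgroups between these extremes, such as the uncountable
groups $\{\alpha\in\T:n!\,\alpha\to0\}$ and $\{\alpha\in\T:2^{2^n}\alpha\to0\}$.
We know of no earlier result that distinguishes two spaces of this kind. The
structure we exploit was found by Bir\'o \cite{Bi} and Gabriyelyan \cite{Ga}:
every characterized subgroup carries a canonical Polish group topology.

\subsection{Content of the paper}

Section \ref{Smaps} contains the main tool, Theorem \ref{lin}. If $K$ is a
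Polishable subgroup and $H$ is arbitrary, every map which is continuous from
$\tau_H$ to $\tau_K$ is approximated, uniformly on a nonempty open set, by the
adjoint of a local homomorphism from $K$ to $H$.

In Section \ref{Spol} we deduce Theorem \ref{main}: Polishability of a subgroup
is a topological invariant of the induced space, and so is the local isomorphism
type of the Polish group. This applies to every dense characterized subgroup of
every metrizable compact abelian group.

Section \ref{Sthin} deals with $G=\T$. A sequence with bounded quotients
$k_{n+1}/k_n$ characterizes a countable group \cite{Eg}, so the space retains
nothing. Theorem \ref{thin} shows that for $k_{n+1}/k_n\to\infty$ the opposite
happens. Within this class the space determines the subgroup itself up to a
dilation, and the sequence up to a shift and an asymptotically constant factor.
For example, $(n!)$ and $(2\cdot n!)$ give homeomorphic spaces, while $(n!)$ and
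$(n!+1)$ do not. Theorem \ref{wild} shows that these spaces cannot be classified
by countable structures.

In Section \ref{Snoseq} we obtain a second complete classification, for
Polishable subgroups whose topologies have no nontrivial convergent sequences.

We do not claim a complete invariant in every case. The converse of Theorem
\ref{main} fails in general, and for sequences whose quotients are unbounded
without tending to infinity we obtain only necessary conditions.

\subsection{Conventions and notation}

Throughout, $G$ and $G'$ are infinite metrizable compact abelian groups, written
additively, and $H\le G$, $K\le G'$ are \emph{dense} subgroups. Characters take
values in $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to the nearest
integer. For a finite subset or tuple $\Gamma$ of $G$ put
\[
 B(\Gamma,\delta):=\{\chi\in\Gd:\|\chi(\gamma)\|<\delta
 \mbox{ for all }\gamma\in\Gamma\}.
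\]
The sets with $\Gamma\subset H$ form a base at $0$ for $\tau_H$. We write
$X_H:=(\Gd,\tau_H)$ and $X_K:=(\widehat{G'},\tau_K)$. These are countable
nondiscrete Hausdorff groups, and each is covered by finitely many translates of
any nonempty open set. The Bohr topology $\tau_G$ is inherited from the compact
group $\Gdd$ of all homomorphisms $G\to\T$, in which $\Gd$ is dense.

The subgroup $K$ is \emph{Polishable} if it has a Polish group topology finer
than the one inherited from $G'$. This topology is unique, and from now on
neighborhoods, limits and category in $K$ refer to it. If $K$ is characterized
by $(\psi_n)$, it is the topology of convergence in $G'$ together with uniform
convergence on $\{\psi_n:n\in\N\}$, see \cite{Ga}. We call
$E\subset\widehat{G'}$ \emph{$K$-bounded} if it is equicontinuous, i.e.\ if
$\sup_{\psi\in E}\|\psi(\beta)\|\to0$ as $\beta\to0$ in $K$. Finite sets and
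finite sums of $K$-bounded sets are $K$-bounded.

A \emph{local homomorphism} is a map $\theta$ on a neighborhood $U$ of $0$ with
$\theta(\beta+\beta')=\theta(\beta)+\theta(\beta')$ whenever
$\beta,\beta',\beta+\beta'\in U$. Two topological groups are \emph{locally
isomorphic} if some local homomorphism is a homeomorphism between neighborhoods of
their zeros. Standard facts on Polish spaces and groups are taken from \cite{Ke}.

We use Lemmas 3.2 and 3.4(1) of \cite{BSW} in the following form.
\begin{itemize}
\item[(F1)] If $\|j\tau\|\le\sigma<1/3$ for $j=1,\ldots,n$, then
$\|\tau\|\le\sigma/n$. In particular, a subgroup of $\T$ on which
$\|\cdot\|\le1/4$ is trivial.
\item[(F2)] If $\|\chi(\alpha)\|\le1/4$ for all $\chi\in B(\Gamma,\delta)$, then
$\alpha\in\langle\Gamma\rangle$.
\end{itemize}
We shall also need a consequence of (F2).
\begin{itemize}
\item[(F3)] Let $g$ be a $\tau_H$-continuous $\T$-valued function on
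$W=\chi_0+B(\Gamma,\delta)$. If $\|g(\chi)-\chi(\alpha)\|\le1/10$ on $W$, then
$\alpha\in H+\langle\Gamma\rangle$.
\end{itemize}
Indeed, for suitable finite $\Gamma'\subset H$ and $\delta'\le\delta$, all
$\chi\in B(\Gamma\cup\Gamma',\delta')$ satisfy
$\|g(\chi_0+\chi)-g(\chi_0)\|\le1/20$, hence $\|\chi(\alpha)\|\le1/4$.

\section{Continuous maps and local homomorphisms}\label{Smaps}

\begin{theorem}\label{lin}
Let $K$ be Polishable, let $O\subset X_H$ be nonempty and open, and let
$f:O\to X_K$ be continuous. Then there are a nonempty open set $V\subset O$, a
neighborhood $U$ of $0$ in $K$ and a continuous local homomorphism
$\theta:U\to G$ with $\theta(U)\subset H$ such that
\begin{equation}\label{approx}
 \sup_{\chi\in V}\big\|f(\chi)(\beta)-\chi(\theta(\beta))\big\|\ \longrightarrow\ 0
 \qquad\mbox{as }\beta\to0\mbox{ in }K.
\end{equation}
\end{theorem}

The idea is as follows. Near $0$, the function $f(\cdot)(\beta)$ is controlled by
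a finite tuple $\Gamma(\beta)$ in $G$. Each decomposition $\beta=\xi+\eta$ gives
another controlling tuple, $(\Gamma(\xi),\Gamma(\eta))$. Only the part common to
all these tuples is really needed, and this part depends affinely on $\beta$.
Finite supports of this kind are familiar from the theory of homeomorphisms of
function spaces, cf.\ Okunev \cite{Ok}. The computation in Lemma \ref{root} is in
the tradition of Bogolyubov and F\o lner \cite{Fo}, and Lemma \ref{pex} rests on
a category version of Pexider's equation.

For $v\in\Z^n$ and $\Delta\in G^n$ write $v\cdot\Delta=\sum_iv_i\Delta(i)$. Given
$\Lambda\le\Z^n$, call a sequence $(\Delta_j)_{j=1}^\infty$ in $G^n$ a
\emph{$\Lambda$-system with root $(\gamma_v)_{v\in\Lambda}$} if
\begin{itemize}
\item $v\cdot\Delta_j=\gamma_v$ for all $v\in\Lambda$ and all $j$, and
\item $j\mapsto v\cdot\Delta_j$ is injective for each $v\in\Z^n\setminus\Lambda$.
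\end{itemize}
Three lemmas are needed. Their proofs follow that of the theorem.

\begin{lemma}\label{pex}
Let $U_0\subset K$ be nonempty and open and let $\Gamma:U_0\to G^d$ be Borel.
There are $\Lambda\le\Z^{2d}$, $\beta_0\in K$, an open neighborhood $U_1$ of $0$
in $K$ and, for $v\in\Lambda$, points $c_v\in G$ and continuous local
homomorphisms $\theta_v:U_1\to G$ with the following property. For a dense set of
$\beta\in U_1$ there are $\xi_j,\eta_j\in U_0$ with $\xi_j+\eta_j=\beta_0+\beta$
such that the tuples $\Delta_j=(\Gamma(\xi_j),\Gamma(\eta_j))$ form a
$\Lambda$-system with root $(c_v+\theta_v(\beta))_{v\in\Lambda}$.
\end{lemma}

\begin{lemma}\label{root}
For $\Lambda\le\Z^n$ and $0<\delta\le1/2$ there is a nonempty finite
$\Lambda_0\subset\Lambda$ such that, for every $\Lambda$-system $(\Delta_j)$ with
root $(\gamma_v)$, the set $B((\gamma_v)_{v\in\Lambda_0},1/4)$ lies in the Bohr
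closure of $\bigcup_jB(\Delta_j,\delta)$.
\end{lemma}

\begin{lemma}\label{graph}
For each $r\in\N$ there is $M\in\N$ with the following property. Let
$0\in T=-T\subset\T^r\times\T$, and suppose that no sum of $M$ elements of $T$
lies in
\[
 \Omega:=\{(t,s):\max_i\|t_i\|<1/8,\ \|s\|>1/4\}.
\]
Then there is $u\in\Z^r$ with $\max_i|u_i|\le M$ such that
$\|s-u\cdot t\|\le1/10$ for all $(t,s)\in T$.
\end{lemma}

\pf{Proof of Theorem \ref{lin}}
Translations of $X_H$ and $X_K$ change the expression in (\ref{approx}) by terms
which do not depend on $\chi$ and tend to $0$. So assume $0\in O$ and $f(0)=0$.
Put $f_\beta(\chi):=f(\chi)(\beta)$. Each $f_\beta$ is $\tau_H$-continuous, hence
Bohr continuous, and for fixed $\chi$ the map $\beta\mapsto f_\beta(\chi)$ is a
continuous character of $K$.

1. For $d\ge2$ let
\[
 R_d:=\{(\beta,\Gamma)\in K\times G^d:\ \|f_\beta\|\le1/16
 \mbox{ on }O\cap B(\Gamma,1/d)\}.
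\]
This set is closed, since for each $\chi\in O$ it imposes the closed condition
``$\max_i\|\chi(\Gamma(i))\|\ge1/d$ or $\|f_\beta(\chi)\|\le1/16$''. As $G^d$ is
compact, its projection to $K$ is closed. These projections cover $K$ by
continuity of the $f_\beta$ at $0$. By Baire's theorem one of them contains a
nonempty open set $U_0$. Fix this $d$. The sections of $R_d$ are compact, so there
is a Borel map $\Gamma:U_0\to G^d$ whose graph lies in $R_d$ \cite[18.18]{Ke}.

2. Apply Lemma \ref{pex} to $\Gamma$, and Lemma \ref{root} to the resulting
$\Lambda$ and $\delta=1/d$. For $\beta$ in the dense set of Lemma \ref{pex} we
have $f_{\beta_0+\beta}=f_{\xi_j}+f_{\eta_j}$, so $\|f_{\beta_0+\beta}\|\le1/8$
on $O\cap B(\Delta_j,1/d)$ for every $j$. Since $O$ is Bohr open and
$f_{\beta_0+\beta}$ is Bohr continuous, Lemma \ref{root} gives, for all
$\chi\in O$,
\begin{equation}\label{ctrl}
 \max_{v\in\Lambda_0}\|\chi(c_v+\theta_v(\beta))\|<1/4
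 \ \Longrightarrow\ \|f_{\beta_0+\beta}(\chi)\|\le1/8 .
\end{equation}
For fixed $\chi$ this is a closed condition on $\beta$. Hence it holds for all
$\beta\in U_1$. Let $V_0:=O\cap B((c_v)_{v\in\Lambda_0},1/8)$, a Bohr open set
containing $0$. Using (\ref{ctrl}) for $\beta$ and for $0$ we get, for
$\chi\in V_0$ and $\beta\in U_1$,
\begin{equation}\label{ctrl2}
 \max_{v\in\Lambda_0}\|\chi(\theta_v(\beta))\|<1/8
 \ \Longrightarrow\ \|f_\beta(\chi)\|\le1/4 .
\end{equation}

3. Take $M$ from Lemma \ref{graph} for $r=|\Lambda_0|$. Let $U_2$ be a symmetric
open neighborhood of $0$ whose $M$-fold sum lies in $U_1$. For $\chi\in V_0$ the
map
\[
 \beta\mapsto\big((\chi(\theta_v(\beta)))_{v\in\Lambda_0},\,f_\beta(\chi)\big)
\]
is a local homomorphism on $U_1$. By (\ref{ctrl2}) the image of $U_2$ satisfies
the hypothesis of Lemma \ref{graph}. So there is a combination
$\theta=\sum_{v\in\Lambda_0}u_v\theta_v$ with $|u_v|\le M$ such that
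\begin{equation}\label{tenth}
 \|f_\beta(\chi)-\chi(\theta(\beta))\|\le1/10
\end{equation}
for all $\beta\in U_2$. There are finitely many such combinations. For each of
them, the $\chi\in V_0$ with this property form a relatively Bohr closed set. One
of these sets has nonempty Bohr interior. Thus we can fix $\theta$ and
$V_1=\chi_0+B(\Gamma_0,\delta_0)\subset O$ such that (\ref{tenth}) holds for all
$\chi\in V_1$ and $\beta\in U_2$.

4. It remains to return from the Bohr topology to $\tau_H$. By (F3),
$\theta(U_2)\subset H+\langle\Gamma_0\rangle$. Take an open neighborhood $U'$ of
$0$ with $U'-U'\subset U_2$. It is covered by the countably many sets
$S_\gamma=\{\beta\in U':\theta(\beta)\in H+\gamma\}$,
$\gamma\in\langle\Gamma_0\rangle$. One of them is dense in a nonempty open
$P\subset U'$. Taking differences, we see that the $\beta$ with
$\theta(\beta)\in H$ are dense in the open neighborhood $U:=P-P\subset U_2$
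of $0$.

Finitely many translates of $V_1$ cover $\Gd$, so the $\tau_H$-closure of $V_1$
has nonempty $\tau_H$-interior. This interior meets $V_1$. Hence its intersection
$V$ with $O$ is nonempty. If $\beta\in U$ and $\theta(\beta)\in H$, then
(\ref{tenth}) extends from $V_1$ to $V$ by $\tau_H$-continuity. By continuity in
$\beta$ it then holds for all $\chi\in V$ and $\beta\in U$. Since $V$ is
$\tau_H$-open, (F3) now gives $\theta(U)\subset H$. Finally, if
$\beta,2\beta,\ldots,n\beta\in U$, then (F1) improves the bound in (\ref{tenth})
to $1/(10n)$. This proves (\ref{approx}). \eop

\paragraph{Proofs of Lemmas \ref{pex} to \ref{graph}.}\mbox{}

\pf{Proof of Lemma \ref{pex}}
Fix an invariant compatible metric on $K$ and write $|s|$ for the distance from
$s$ to $0$. Let $D\subset U_0$ be a dense $G_\delta$ set on which $\Gamma$ is
continuous. For $v=(v',v'')\in\Z^d\times\Z^d$ put $g_v=v'\cdot\Gamma$ and
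$h_v=v''\cdot\Gamma$.

For nonempty open $W,W'\subset U_0$ let $\Lambda(W,W')$ be the set of $v$ for
which there is a continuous local homomorphism $\theta$ into $G$, with domain
containing $W-W$ and $W'-W'$, such that
\begin{equation}\label{aff}
 g_v(\xi')-g_v(\xi)=\theta(\xi'-\xi),\qquad
 h_v(\eta')-h_v(\eta)=\theta(\eta'-\eta)
\end{equation}
for all $\xi,\xi'\in W\cap D$ and $\eta,\eta'\in W'\cap D$. This is a subgroup of
$\Z^{2d}$, and it increases when $W$ and $W'$ shrink. By the ascending chain
condition we can choose $W,W'$ such that $\Lambda:=\Lambda(W,W')$ does not change
under further shrinking.

{\it Claim.} Let $v\notin\Lambda$. Among the triples $(\xi,\eta,t)$ with
$\xi,\xi+t\in W$ and $\eta,\eta+t\in W'$, those satisfying
\begin{equation}\label{pexeq}
 g_v(\xi+t)-g_v(\xi)=h_v(\eta+t)-h_v(\eta)
\end{equation}
form a meager set.

Otherwise this Borel set is comeager in a box $P\times P'\times T$ of such
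triples, where $P,P',T$ are open balls of a common radius $3\rho$. The triples of
the box with $\xi,\xi+t,\eta,\eta+t\in D$ form a comeager set, on which both sides
of (\ref{pexeq}) are continuous. So (\ref{pexeq}) holds for all of them.

Let $|s|<\rho$, $\xi,\xi+s\in P\cap D$ and $\eta,\eta+s\in P'\cap D$. In the
nonempty open set $T\cap(T+s)$ choose $t$ with $\xi+t,\eta+t\in D$. Apply
(\ref{pexeq}) to $(\xi,\eta,t)$ and to $(\xi+s,\eta+s,t-s)$ and subtract:
\[
 g_v(\xi+s)-g_v(\xi)=h_v(\eta+s)-h_v(\eta).
\]
Admissible $\xi$ and $\eta$ exist for every $|s|<\rho$ and can be chosen
independently of each other. Hence both sides equal an element $\theta(s)$
depending only on $s$. Choosing $\xi$ with $\xi,\xi+s,\xi+s+s'\in P\cap D$ shows
that $\theta$ is a local homomorphism. If $s_n\to s$, choosing $\xi$ such that
$\xi$, $\xi+s$ and all $\xi+s_n$ lie in $P\cap D$ shows that
$\theta(s_n)\to\theta(s)$. Now (\ref{aff}) holds on the balls of radius $\rho/2$
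concentric with $P$ and $P'$. Thus $v\in\Lambda$, a contradiction. The claim is
proved.

Choose $\theta_v$ as in (\ref{aff}) for $v$ in a basis of $\Lambda$, restrict
these maps to the intersection $U^*$ of their domains, and extend linearly in
$v$. Fix $\xi_0\in W\cap D$ and $\eta_0\in W'\cap D$, and put
$\beta_0=\xi_0+\eta_0$ and $c_v=g_v(\xi_0)+h_v(\eta_0)$. Let $U_1\subset U^*$ be
an open neighborhood of $0$ with $\eta_0+U_1\subset W'$. For $\beta\in U_1$ put
\[
 W_\beta=\{\xi\in W:\beta_0+\beta-\xi\in W'\},\qquad
 \Delta^\beta(\xi)=(\Gamma(\xi),\Gamma(\beta_0+\beta-\xi)).
\]
The set $W_\beta$ is open and contains $\xi_0$. For comeager many
$\xi\in W_\beta$, both $\xi$ and $\eta=\beta_0+\beta-\xi$ lie in $D$, and then
\[
 v\cdot\Delta^\beta(\xi)=c_v+\theta_v(\xi-\xi_0)+\theta_v(\eta-\eta_0)
 =c_v+\theta_v(\beta)\qquad(v\in\Lambda).
\]
The equation $v\cdot\Delta^\beta(\xi)=v\cdot\Delta^\beta(\xi')$ turns into
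(\ref{pexeq}) under the homeomorphic change of variables $t=\xi'-\xi$,
$\eta=\beta_0+\beta-\xi'$. By the claim and the Kuratowski--Ulam theorem, for
comeager many $\beta\in U_1$ its solution set is meager in $W_\beta^2$ for every
$v\notin\Lambda$. For such $\beta$, comeager many sequences
$(\xi_j)\in W_\beta^{\N}$ are as required, with $\eta_j=\beta_0+\beta-\xi_j$. \eop

\pf{Proof of Lemma \ref{root}}
The function $\varphi(t)=\prod_{i=1}^n\max(0,1-\|t_i\|/\delta)$ on $\T^n$ has a
Fourier series $\sum_va_ve^{2\pi i\,v\cdot t}$ with $a_v=a_{-v}\ge0$,
$\sum_va_v=1$ and $a_0>0$. Choose a finite $\Lambda_0\subset\Lambda$ containing
$0$ with $\sum_{v\in\Lambda\setminus\Lambda_0}a_v<a_0$.

Given a $\Lambda$-system, consider the continuous function
\[
 \Phi(\chi)=\sum_{v\in\Lambda}a_v\cos2\pi\chi(\gamma_v)
\]
on $\Gdd$. If $\chi_0\in B((\gamma_v)_{v\in\Lambda_0},1/4)$, then
$\Phi(\chi_0)>0$. Let $N$ be any neighborhood of $\chi_0$ in $\Gdd$. Take a
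continuous $w\ge0$, not identically zero, which vanishes outside
$N\cap\{\Phi>0\}$. Integration with respect to Haar measure gives
\[
 \int w(\chi)\,\varphi(\chi(\Delta_j))\,d\chi
 =\sum_{v\in\Z^n}a_v\int w(\chi)\,e^{2\pi i\chi(v\cdot\Delta_j)}\,d\chi
 \ \longrightarrow\ \int w\Phi\,d\chi>0 .
\]
Here the terms with $v\notin\Lambda$ tend to $0$ by Bessel's inequality, because
the $v\cdot\Delta_j$ are distinct characters of $\Gdd$. So for large $j$ the open
set on which the first integrand is positive is nonempty. It meets the dense
subgroup $\Gd$, whence $N$ meets $B(\Delta_j,\delta)$. \eop

\pf{Proof of Lemma \ref{graph}}
Suppose there is a counterexample $T_M$ for each $M$. As $\Omega$ is open, we may
assume $T_M$ closed. Pass to a subsequence converging to some $T$ in the
Hausdorff metric. Since $0\in T_M$, no finite sum of elements of $T$ lies in
$\Omega$. So the closed subgroup $S$ generated by $T$ misses $\Omega$. By (F1),
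$S\cap(\{0\}\times\T)$ is trivial. Hence $S$ is the graph of a continuous
character of a closed subgroup of $\T^r$, and this character extends to some
$u\in\Z^r$. For large $M$ in the subsequence we have $\max_i|u_i|\le M$ and
$\|s-u\cdot t\|<1/10$ on $T_M$, a contradiction. \eop

\section{Spaces characterizing Polishable subgroups}\label{Spol}

In the next theorem nothing is assumed about $H$ except density.

\begin{theorem}\label{main}
Let $K$ be Polishable and suppose that the spaces $X_H$ and $X_K$ are
homeomorphic. Then $H$ is Polishable, and the Polish groups $H$ and $K$ are
locally isomorphic.
\end{theorem}

We separate the two halves of the argument, since one of them will be used again.

\begin{lemma}\label{halves}
Let $f$, $V$, $U$ and $\theta$ be as in Theorem \ref{lin}.
\begin{enumerate}
\item If $f$ is an open map, then $\theta$ is injective on a neighborhood of $0$.
\item If $f$ is a homeomorphism onto its image, then $\langle\theta(U')\rangle$
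has countable index in $H$ for every neighborhood $U'\subset U$ of $0$.
\end{enumerate}
\end{lemma}

\pf{Proof}
1. We have $\widehat{G'}=f(V)+F$ for a finite $F$. If $\beta$ is close to $0$ and
$\theta(\beta)=0$, then $\|\psi(\beta)\|\le1/8$ for $\psi\in F$ and, by
(\ref{approx}), for $\psi\in f(V)$. Thus $\|\psi(\beta)\|\le1/4$ for all
$\psi\in\widehat{G'}$, and $\beta=0$ by (F1). Apply this to differences.

2. Fix $\chi_0\in V$ and a countable dense $D\subset K$. There is a countable
$H_0\le H$ such that $V$ is a $\tau_{H_0}$-neighborhood of $\chi_0$ and all
functions $f(\cdot)(\beta)$, $\beta\in D$, are $\tau_{H_0}$-continuous at
$\chi_0$.

Let $\alpha\in H$. By continuity of $f^{-1}$ there are
$\beta_1,\ldots,\beta_t\in K$ and $\delta>0$ such that, for $\chi\in O$,
\begin{equation}\label{inv}
 \max_i\|(f(\chi)-f(\chi_0))(\beta_i)\|<4\delta
 \ \Longrightarrow\ \|(\chi-\chi_0)(\alpha)\|\le1/4 .
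\end{equation}
Write $\beta_i=\beta_i'+\beta_i''$, where $\beta_i'\in D$ and $\beta_i''\in U'$ is
so small that the supremum in (\ref{approx}) is at most $\delta$. The hypothesis
of (\ref{inv}) holds as soon as $\chi\in V$ and, for all $i$,
\[
 \|(f(\chi)-f(\chi_0))(\beta_i')\|<\delta,\qquad
 \|(\chi-\chi_0)(\theta(\beta_i''))\|<\delta .
\]
These conditions hold on some set $\chi_0+B(\Gamma,\delta')$ with
$\Gamma\subset H_0\cup\theta(U')$. By (F2),
$\alpha\in H_0+\langle\theta(U')\rangle$. \eop

\pf{Proof of Theorem \ref{main}}
Apply Theorem \ref{lin} to a homeomorphism $f:X_H\to X_K$. By Lemma
\ref{halves},1 we may assume that $\theta$ is injective on $U$. The images of the
neighborhoods $U'\subset U$ of $0$ form a base at $0$ for a group topology on
$H$. It is first countable and finer than the topology inherited from $G$, hence
metrizable, and $\theta$ is a local isomorphism for it. A Cauchy sequence in $H$
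lies, after a translation and apart from finitely many terms, in the image of a
small closed neighborhood of $0$ in $K$. It comes from a Cauchy sequence there and
so converges. Finally, $\langle\theta(U')\rangle$ is separable for small $U'$, and
has countable index by Lemma \ref{halves},2. Thus the topology is Polish. \eop

{\bf Remarks.} 1. The subgroups $\{(t_n):\sum\|t_n\|^p<\infty\}$ of $\T^{\N}$,
$1\le p<\infty$, are locally isomorphic to the real Banach spaces $\ell_p$. A
local isomorphism of real Banach spaces extends to a linear isomorphism. Hence
these subgroups give pairwise nonhomeomorphic spaces.

2. The group generated by an uncountable Kronecker subset of $\T$ is not
Polishable \cite{Bi,Ga}. So its space is not homeomorphic to that of any dense
characterized subgroup of any $G'$.

3. The converse of Theorem \ref{main} is false. The group $K=\T$ is locally
isomorphic to a dense one-parameter subgroup $H$ of $\T^2$. But $X_H$ has
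nontrivial convergent sequences, and the Bohr topology has none.
\medskip

For the converse statements below it will suffice to work locally, by a standard
back-and-forth argument (cf.\ the piecewise constructions in \cite{HK}).

\begin{lemma}\label{bf}
If $X_H$ and $X_K$ have homeomorphic nonempty open subsets, they are
homeomorphic.
\end{lemma}

\pf{Proof}
Both spaces are countable and regular, hence zero-dimensional, and they are
homogeneous without isolated points. So any $\chi\in X_H$ and $\psi\in X_K$ have
arbitrarily small homeomorphic clopen neighborhoods. Suppose we have a
homeomorphism between proper clopen subsets. Given $\chi$ outside its domain and
$\psi$ outside its range, extend it by adding such neighborhoods, chosen as proper
subsets of the two complements. Starting with the empty map, we can exhaust both
spaces in countably many steps. The union is a homeomorphism. \eop

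\section{Thin characterizing sequences}\label{Sthin}

In this section $G=G'=\T$ and $\Gd=\Z$. We write $\tH$ for the preimage of $H$ in
$\R$. Call an increasing sequence $(k_n)_{n=1}^\infty$ of positive integers
\emph{thin} if $k_{n+1}/k_n\to\infty$. Such a sequence characterizes an
uncountable, hence dense, subgroup \cite{Eg}.

\begin{theorem}\label{thin}
Let $H,K\le\T$ be characterized by the thin sequences $(k_n)$ and $(l_n)$
respectively. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $X_H$ and $X_K$ are homeomorphic.
\item[(ii)] $X_H$ is homeomorphic to a subspace of $X_K$.
\item[(iii)] $\tH=\lambda\tK$ for some real $\lambda>0$.
\end{itemize}
If (iii) holds, then $l_{n+m}/k_n\to\lambda$ as $n\to\infty$ for some $m\in\Z$.
\end{theorem}

{\bf Remark.} The sequences $(n!)$, $(2^{n^2})$ and $(2^{2^n})$ therefore give
spaces none of which embeds in another. For $(n!)$ and $(n!+1)$ the last
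assertion would force $\lambda=1$, but $1/2$ lies only in the first group. For
$(n!)$ and $(2\cdot n!)$, statement (iii) holds with $\lambda=2$.
\medskip

Put $l_0=1$ and $q_n=l_{n+1}/l_n$. The group $\tK$ is Polish under the norm
\[
 |t|_K:=\max\big(|t|,\ \sup_n\|l_nt\|\big),
\]
and $\tK\to K$ is a local isomorphism. We postpone the proofs of the next five
lemmas to the end of the section. The rounding map behind Lemma \ref{dil} is akin
to the cross sections of \cite{CHT}. Expansions like those in Lemma \ref{word}
underlie Elia\v{s}'s description of inclusions between Arbault sets \cite{El}.
Lemma \ref{stab} adapts the classical averaging proof of Hyers--Ulam stability.

\begin{lemma}\label{dil}
If $H,K$ are any infinite subgroups of $\T$ with $\tH=\lambda\tK$, $\lambda>0$,
then $X_H$ and $X_K$ are homeomorphic.
\end{lemma}

In the remaining lemmas $K$ is characterized by the thin sequence $(l_n)$.

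\begin{lemma}\label{nest}
Suppose $q_n\ge10$ for $n\ge N$. For any reals $t_0$ and $\zeta_n$ $(n\ge N)$
with $\zeta_n\to0$ there is $t\in\tK$ with
\[
 |t-t_0|\le\frac5{9\,l_N},\qquad \|l_nt-\zeta_n\|\le\frac1{q_n}\quad(n\ge N).
\]
\end{lemma}

\begin{lemma}\label{gen}
Every neighborhood of $0$ in $\tK$ generates $\tK$.
\end{lemma}

\begin{lemma}\label{word}
A set $E\subset\Z$ is $K$-bounded iff there is $C$ such that each $y\in E$ can be
written as $y=\sum_{n\ge0}y_nl_n$ with $y_n\in\Z$ and $\sum_n|y_n|\le C$.
\end{lemma}

\begin{lemma}\label{stab}
Let $p:\Z\to\Z$, and suppose that $\{p(x+y)-p(x)-p(y):x,y\in\Z\}$ is $K$-bounded.
Then $\{p(x)-\lfloor\lambda x\rfloor:x\in\Z\}$ is $K$-bounded for some
$\lambda\in\R$.
\end{lemma}

\pf{Proof of Theorem \ref{thin}}
Lemma \ref{dil} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$: Apply Theorem \ref{lin} to an embedding $f:X_H\to X_K$.
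Choose a finite $F$ with $0\in F$ and $\Z=V+F$. For $x\in\Z$ put $p(x)=f(x-a)$,
where $a\in F$ and $x-a\in V$, taking $a=0$ if $x\in V$. Since $\theta$ is
continuous, (\ref{approx}) yields
\begin{equation}\label{glob}
 \sup_{x\in\Z}\|p(x)\beta-x\theta(\beta)\|\to0
 \qquad\mbox{as }\beta\to0\mbox{ in }K.
\end{equation}
Hence the numbers $p(x+y)-p(x)-p(y)$ form a $K$-bounded set. With $\lambda$ from
Lemma \ref{stab}, (\ref{glob}) becomes
\[
 \sup_{x\in\Z}\|x(\lambda t-\theta(t+\Z))\|\to0
 \qquad\mbox{as }t\to0\mbox{ in }\tK .
\]
By (F1), $\theta(t+\Z)=\lambda t+\Z$ for all $t$ in a neighborhood of $0$ in
$\tK$. As $\theta$ takes values in $H$, Lemma \ref{gen} gives
$\lambda\tK\subset\tH$. By Lemma \ref{halves},2 the group $\lambda\tK+\Z$, and
hence $\lambda\tK$, has countable index in $\tH$. So $\lambda\tK$ is a nonmeager
Borel subgroup of the Polish group $\tH$, and it is open by Pettis' theorem.
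Lemma \ref{gen}, applied to $\tH$, gives $\lambda\tK=\tH$. In particular
$\lambda\ne0$, and we may replace $\lambda$ by $|\lambda|$.

Finally assume (iii). By uniqueness of the Polish topologies, multiplication by
$\lambda$ is a homeomorphism $\tK\to\tH$. Therefore
$\{\lfloor\lambda k_n\rfloor:n\in\N\}$ is $K$-bounded and
$\{\lfloor l_j/\lambda\rfloor:j\in\N\}$ is $H$-bounded. The leading terms of the
expansions in Lemma \ref{word} give
\[
 \lambda k_n=(a_n+o(1))\,l_{\mu(n)},\qquad
 l_j/\lambda=(b_j+o(1))\,k_{\nu(j)},
\]
where $\mu,\nu\to\infty$ and $a_n,b_j$ are bounded positive integers for large
indices. Thus $k_n=(a_nb_{\mu(n)}+o(1))k_{\nu(\mu(n))}$. By thinness,
$\nu(\mu(n))=n$ and $a_n=1$ for large $n$. Likewise $\mu(\nu(j))=j$ for large $j$.
So $\mu$ is eventually strictly increasing and takes all large values. Hence
$\mu(n)=n+m$ eventually, and $l_{n+m}/k_n\to\lambda$. \eop

Theorem \ref{thin} also shows how complicated the homeomorphism relation is. For
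$a\in\prod_{n\ge1}\{0,\ldots,n\}$ let $H(a)$ be characterized by the thin sequence
\[
 k^a_{2n-1}=2^{(2n-1)^2},\qquad k^a_{2n}=2^{(2n)^2}+a_n2^{(2n-1)^2}.
\]

\begin{theorem}\label{wild}
$X_{H(a)}$ and $X_{H(b)}$ are homeomorphic iff the sequence $(a_n-b_n)$ is
bounded.
\end{theorem}

\pf{Proof}
If $(a_n-b_n)$ is bounded, then $H(a)=H(b)$. Conversely, if the spaces are
homeomorphic, Theorem \ref{thin} forces $m=0$ and $\lambda=1$, so $H(a)=H(b)$.
Hence $\|(a_n-b_n)k^a_{2n-1}t\|\to0$ for all $t\in H(a)$. Suppose
$|a_n-b_n|\to\infty$ along a subsequence. Apply Lemma \ref{nest} to $(k^a_n)$,
with $\zeta_{2n-1}=1/(2(a_n-b_n))$ along this subsequence and all other targets
$0$. Since $nk^a_{2n-1}/k^a_{2n}\to0$, we obtain $t\in H(a)$ with
$\|(a_n-b_n)k^a_{2n-1}t\|\to1/2$ along the subsequence, a contradiction. \eop

Bounded difference on this product is a universal $K_\sigma$ equivalence relation
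\cite{Ro}. By \cite{KL} it is not Borel reducible to any orbit equivalence
relation of a Polish group action. In particular, one cannot assign countable
structures to thin sequences in a Borel way so that isomorphism of the structures
corresponds to homeomorphism of the spaces.

\paragraph{Proofs of Lemmas \ref{dil} to \ref{stab}.}\mbox{}

\pf{Proof of Lemma \ref{dil}}
Since $1\in\tH\cap\tK$, we have $\lambda\in\tH$ and $1/\lambda\in\tK$. Let
$\eta=\min(1,\lambda)/2$. The relation $|\lambda x-y|<\eta$ defines a bijection
$x\mapsto y(x)$ between the open sets
\[
 \{x\in X_H:\|\lambda x\|<\eta\}\quad\mbox{and}\quad
 \{y\in X_K:\|y/\lambda\|<\eta/\lambda\}.
\]
On the first of them, $e(x)=\lambda x-y(x)$ is a continuous real function. For
$t\in\tK$ the function $t\,y(x)=(\lambda t)x-t\,e(x)$ is therefore continuous
modulo $1$. So the bijection is continuous, and by symmetry so is its inverse.
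Apply Lemma \ref{bf}. \eop

\pf{Proof of Lemma \ref{nest}}
Start at $t_0$. Successively for $n=N,N+1,\ldots$ move by at most $1/(2l_n)$ to a
point $s_n$ with $l_ns_n\equiv\zeta_n \pmod 1$. Since
$\sum_{j\ge n}1/(2l_j)\le5/(9l_n)$ for $n\ge N$, the limit $t$ satisfies both
estimates. They imply $\|l_nt\|\to0$. \eop

\pf{Proof of Lemma \ref{gen}}
Let $S$ be generated by $\{t\in\tK:|t|_K\le\ee\}$. Lemma \ref{nest} with
$t_0=1/l_N$, $\zeta_n=0$ and large $N$ gives nonzero $t\in\tK$ with arbitrarily
small $|t|_K$. So $S$ is dense in $\R$.

Fix an integer $M\ge1/\ee$ and then $N$ with $q_n\ge\max(10,2M/\ee)$ for
$n\ge N-1$. Let $t\in\tK$. Modulo $S$ we may assume $|t|\le1/l_N$. Choose
$\zeta_n$ with $M\zeta_n\equiv l_nt\pmod1$ and $|\zeta_n|=\|l_nt\|/M$. Lemma
\ref{nest} with $t_0=0$ gives $s\in\tK$ with $|s|\le1/l_N$ and
$\|l_ns-\zeta_n\|\le1/q_n$ for $n\ge N$. For $n\ge N$ we get
$\|l_ns\|\le\ee/2+1/q_n\le\ee$ and $\|l_n(t-Ms)\|\le M/q_n\le\ee$. For $n<N$, both
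$l_n|s|$ and $l_n|t-Ms|$ are at most $(M+1)/q_{N-1}\le\ee$. Thus $s$ and $t-Ms$
lie in $S$, and so does $t$. \eop

\pf{Proof of Lemma \ref{word}}
Such an expansion gives $\|yt\|\le C|t|_K$, which proves sufficiency.

Conversely, choose $0<\ee\le1/5$ such that $\|yt\|\le1/10$ for all $y\in E$ and
all $t\in\tK$ with $|t|_K\le\ee$. Put $C=2/\ee\ge10$, and choose $N\ge1$ with
$q_n\ge100C$ for $n\ge N$. Let $y\in E$. Dividing by the $l_n$ in decreasing
order, with remainders of least absolute value, we obtain integers $y_n,r_n$ with
\[
 y=r_n+\sum_{j\ge n}y_jl_j,\qquad |r_n|\le l_n/2\qquad(n\ge N),
\]
where almost all $y_j$ vanish. As $|r_N|\le l_N/2$, it suffices to show
$\sum_{j\ge N}|y_j|\le C$. Otherwise let $m\ge N$ be maximal with
$S:=\sum_{j\ge m}|y_j|>C$. There are two cases.

1. $S\le2C$. Put $\zeta_j=\mathrm{sign}(y_j)/(2S)$ for $j\ge m$. Apply Lemma
\ref{nest} from the index $m+1$ on, with $t_0=\zeta_m/l_m$. Then
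$\|l_jt-\zeta_j\|\le1/(100C)$ for all $j\ge m$, and $l_m|t|\le1/C$. Thus
$|t|_K\le\ee$. Since $\sum_{j\ge m}y_j\zeta_j=1/2$,
\[
 \|yt\|\ge\frac12-|r_mt|-\frac S{100C}\ge\frac12-\frac1{20}-\frac1{50}>\frac1{10}.
\]

2. $S>2C$. Then $|y_m|>C$, so $R:=|r_{m+1}|$ satisfies $Cl_m/2\le R\le l_{m+1}/2$.
Apply Lemma \ref{nest} from the index $m+1$ on, with $t_0=1/(2R)$ and $\zeta_j=0$.
Then $l_m|t|\le2/C$ and $\|l_jt\|\le1/(100C)$ for $j>m$, so $|t|_K\le\ee$.
Moreover $R|t-t_0|\le5/18$ and $\sum_{j>m}|y_j|\le C$. Therefore
\[
 \|yt\|\ge\frac12-\frac5{18}-\frac1{100}>\frac1{10}.
\]
Both cases contradict the choice of $\ee$. \eop

\pf{Proof of Lemma \ref{stab}}
By Lemma \ref{word} we can fix expansions
\[
 c(x,y):=p(x+y)-p(x)-p(y)=\sum_{n\ge0}c_n(x,y)\,l_n,\qquad
 \sum_n|c_n(x,y)|\le C .
\]
Choose $N\ge1$ with $q_n>4C$ for $n\ge N-1$. An integer relation $\sum z_nl_n=0$
with $\sum|z_n|\le4C$ has $z_n=0$ for all $n\ge N$, as one sees from its leading
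term. Hence the identity $c(x,y)+c(x+y,z)=c(x,y+z)+c(y,z)$ is inherited by each
$c_n$ with $n\ge N$.

Let $\mathsf M$ be a translation invariant mean on $\Z$ and put
$b_n(x)=\mathsf M_z\,c_n(x,z)$ for $n\ge N$. Averaging over $z$ gives
\[
 c_n(x,y)=b_n(x)+b_n(y)-b_n(x+y),\qquad \sum_{n\ge N}|b_n(x)|\le C .
\]
As $c_n$ is integer valued, $b_n$ is a character of $\Z$ modulo $1$. If this
character is nontrivial, then
\[
 1=\mathsf M(1-\cos2\pi b_n)\le2\pi\,\mathsf M|b_n| .
\]
This can happen for at most $2\pi C$ indices. So there is $N'\ge N$ such that
$b_n$ is integer valued for all $n\ge N'$.

The sums $b(x)=\sum_{n\ge N'}b_n(x)l_n$ are then finite, and they form a
$K$-bounded set by Lemma \ref{word}. For $p'=p+b$ we have
\[
 |p'(x+y)-p'(x)-p'(y)|=\Big|\sum_{n<N'}c_n(x,y)l_n\Big|\le Cl_{N'} .
\]
Therefore $\lim_j2^{-j}p'(2^jx)$ exists, is additive in $x$, and differs from
$p'(x)$ by at most $Cl_{N'}$. That is, $p'(x)=\lambda x+O(1)$ for some
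$\lambda\in\R$, and the lemma follows. \eop

\section{Topologies without convergent sequences}\label{Snoseq}

A convergent sequence is \emph{trivial} if it is eventually constant. When $X_K$
has no others, the error term in Theorem \ref{lin} can be removed.

\begin{theorem}\label{noseq}
Let $K$ be Polishable, and suppose that all convergent sequences in $X_K$ are
trivial.
\begin{enumerate}
\item $X_H$ and $X_K$ are homeomorphic iff they are locally isomorphic as
topological groups.
\item If $G=G'=\T$, this happens iff $\tH=\lambda\tK$ for some $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fin}
For Polishable $K$, all convergent sequences in $X_K$ are trivial iff all
$K$-bounded sets are finite.
\end{lemma}

\pf{Proof}
An infinite $K$-bounded set contains distinct $\psi_n$ which converge pointwise on
a countable dense subset of $K$. By equicontinuity they converge on all of $K$. So
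the nonzero characters $\psi_{n+1}-\psi_n$ tend to $0$ in $X_K$.

Conversely let $\psi_n\to0$ in $X_K$. By Baire's theorem one of the closed sets
$\{\beta\in K:\|\psi_n(\beta)\|\le1/8\mbox{ for all }n\ge N\}$ has nonempty
interior. Taking differences and using (F1), we see that $\{\psi_n:n\in\N\}$ is
$K$-bounded. If this set is finite, the sequence is trivial. \eop

\pf{Proof of Theorem \ref{noseq}}
Sufficiency follows from Lemmas \ref{bf} and \ref{dil}. For necessity, apply
Theorem \ref{lin} to a homeomorphism $f:X_H\to X_K$.

1. Fix $\chi_0\in V$ and put $h(\chi)=f(\chi_0+\chi)-f(\chi_0)$. Consider the
continuous map
\[
 (\chi,\chi')\mapsto h(\chi+\chi')-h(\chi)-h(\chi')
\]
on the open set where $\chi,\chi',\chi+\chi'\in V-\chi_0$. By (\ref{approx}) its
range is $K$-bounded, hence finite by Lemma \ref{fin}. So the map is locally
constant, and it vanishes near $(0,0)$. Thus $h$ restricts to a local isomorphism.

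2. Define $p$ as in the proof of Theorem \ref{thin}. By (\ref{glob}) and Lemma
\ref{fin}, $p(x+y)-p(x)-p(y)$ takes only finitely many values. Therefore
$p(x)=\lambda x+O(1)$, and so $f(x)=\lambda x+O(1)$ on $V$. Here $\lambda\ne0$,
because $f$ is injective and $V$ is infinite. For real $t$ with $|t|$ small we get
$|tf(x)-\lambda tx|\le1/10$ on $V$. Applying (F3) on $V$ and on $f(V)$ shows that,
for such $t$,
\[
 t\in\tK\ \Longleftrightarrow\ \lambda t\in\tH .
\]
A dense subgroup of $\R$ is generated by its intersection with any open interval
around $0$. Hence $\tH=|\lambda|\tK$. \eop

Besides $K=G'$, the theorem covers proper subgroups such as the statistically
characterized groups (cf.\ \cite{DDB})
\[
 K_b=\Big\{\beta\in\T:\ \frac1N\sum_{n=1}^N\|b^n\beta\|\to0\Big\},
 \qquad b=2,3,\ldots
\]
Indeed, $K_b$ is Polish under the norm
$\|\beta\|+\sup_N\frac1N\sum_{n\le N}\|b^n\beta\|$, and $b^{-m}\to0$ in this norm.
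If $b^{m-1}<2|y|\le b^m$, then $\|yb^{-m}\|\ge1/(2b)$. So every $K_b$-bounded set
of integers is finite, and Lemma \ref{fin} applies. Among all infinite subgroups
of $\T$, the space $X_{K_b}$ thus characterizes $K_b$ up to a dilation.

\end{document}
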